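\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\er}{\mathbb R}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Stability of superpositions]{On the stability of Kolmogorov's\\ superposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the outer functions in Kolmogorov's superposition theorem cannot depend uniformly continuously on the represented function on any ball of $C([0,1]^n)$, $n\ge 2$, whatever the inner functions and the number of terms. With outer functions of two variables the dependence can be made H\"older continuous with any exponent less than one, while a Lipschitz, or bounded linear, choice requires all $n$ variables.
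\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$ and let $K$ be a compact metric space of finite dimension $n\ge 2$. For $K=I^n$ the superposition theorem of Kolmogorov \cite{Ko57}, which grew out of his and Arnold's work on Hilbert's 13th problem, provides $k=2n+1$ continuous \emph{inner functions} $\vf_1,\dots,\vf_k:K\to I$ such that every $f\in C(K)$ can be written as
\begin{equation}\label{e:rep}
f=g_1\circ\vf_1+\dots+g_k\circ\vf_k
\end{equation}
with continuous \emph{outer functions} $g_1,\dots,g_k$. Ostrand \cite{Os65} extended this to all $K$ as above, and Sternfeld \cite{St85} proved that the number $2n+1$ cannot be lowered. Vitushkin and Henkin \cite{VH67} showed that the inner functions cannot be continuously differentiable, even if the terms are multiplied by fixed continuous weights. If the inner maps may take values in dendrites, and hence in the plane, then $n+1$ terms suffice; see Sternfeld \cite{St93} and Levin \cite{Le11}. Our subject is the way in which the outer functions depend on $f$.

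The usual proofs, such as those of Kahane \cite{Kh75} or Braun and Griebel \cite{BG09}, obtain the outer functions by an iteration whose scales are adapted to the modulus of continuity of $f$. Thus the procedure is nonlinear although the equation is linear, and a small perturbation of $f$ may change all the scales. It is natural to ask if this is a defect of the proofs or of the representation itself.

\begin{problem}\label{in:1}
Can one choose $k$ and the inner functions so that the outer functions in \eqref{e:rep} are given by bounded linear operators applied to $f$? Can they at least depend uniformly continuously on $f$ in the unit ball of $C(K)$? What happens for outer functions of $m$ variables, $1<m<n$?
\end{problem}

The general question of the stability of Kolmogorov's representation was raised by Dzhenzher and Freedman \cite{DF25}, who perturb the inner functions; see also \cite{Dz26}. The formulation above, where $f$ is perturbed, is ours, and we know of no earlier answer to any of its parts. A merely continuous choice of the outer functions exists by the theorem of Bartle and Graves \cite{BG52}, and a computable version of Kolmogorov's theorem is given by Brattka \cite{Br07}. No obstruction can come from the isomorphic types of the spaces involved, since $C(K)$ is isomorphic to $C(I)$ by Miljutin's theorem \cite{Mi66}.

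We answer all three questions. Section 2 lists the results that we quote. In section 3 we study a finite game of Banach--Mazur type in which the players also choose integers. It leads to Theorem \ref{ga:4}, which says that slowly varying outer functions must take almost the same values at two nearby points, where the represented functions are equal to $-1$ and $1$. In section 4 we show that a linear choice of the outer functions makes the inner maps piecewise finite-to-one (Theorem \ref{li:1}). In section 5 we construct inner maps into the plane which admit a H\"older continuous choice (Theorem \ref{pl:4}).

The main result, Theorem \ref{re:1}, states that outer functions of one variable cannot depend uniformly continuously on $f$ on any ball. This remains true if they are allowed to be bounded Borel functions and if addition is replaced by an arbitrary continuous operation. Corollary \ref{re:2} is a quantitative version for approximate representations. For $2\le m<n$ we obtain that every H\"older exponent less than $1$ can be achieved, and the exponent $1$ cannot (Corollary \ref{re:4}).

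\section{Preliminaries}

By a \emph{compactum} we mean a nonempty compact metric space, with the metric denoted by $d$. A \emph{continuum} is a connected compactum having more than one point. For a compactum $L$ we write $C(L)$ and $\BB(L)$ for the spaces of real continuous functions and of real bounded Borel functions on $L$, both with the supremum norm. Balls in Banach spaces are closed and have positive radius.

Throughout the paper $K$ is a compactum of finite covering dimension $n\ge 2$, and $B$ is the unit ball of $C(K)$. The letter $k$ stands for the number of terms, and the index $q$ runs over $1,\dots,k$.

A continuous map $\psi:Y\to L$ between compacta is \emph{semi-open} if $\psi[O]$ has nonempty interior in $L$ for every nonempty open $O\sub Y$. Under such a map the preimage of a closed nowhere dense set is nowhere dense, so the preimage of a meagre set is meagre.

Every nonempty open subset of a continuum contains a continuum. We also use the following classical facts on a compactum $X$; see Engelking \cite{En78}.
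\begin{itemize}
\item[(D1)] If $X$ is a countable union of closed sets of dimension $\le m$ then $\dim X\le m$.
\item[(D2)] If there is a continuous map $X\to I^m$ with finite fibres then $\dim X\le m$.
\item[(D3)] If $\dim X\ge 2$ then there are disjoint closed sets $D_0,D_1\sub X$ such that every closed set separating $D_0$ from $D_1$ has positive dimension, and therefore contains a continuum.
\end{itemize}

The next theorem is a special case of a result of Pasynkov \cite{Pa96}; see also Theorem 1.1 in \cite{TV02}.

\begin{theorem}\label{pr:1}
Let $X$ be a finite-dimensional compactum and let $\vf:X\to I$ be a continuous function whose fibres have dimension $\le 1$. Then those $\ell\in C(X,I)$ for which all fibres of $(\vf,\ell):X\to I^2$ have dimension $\le 0$ form a dense $G_\delta$ subset of $C(X,I)$.
\end{theorem}

We shall need Ostrand's covering theorem \cite{Os65} in the following form.

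\begin{theorem}\label{pr:2}
Let $k\ge n+1$ and $\delta>0$. There are finite families $\FF_1,\dots,\FF_k$, each consisting of pairwise disjoint nonempty closed subsets of $K$ of diameter $<\delta$, such that every point of $K$ belongs to $\bigcup\FF_q$ for all but at most $n$ indices $q$.
\end{theorem}

Finally, we quote the lifting theorem of Godefroy and Kalton \cite{GK03}.

\begin{theorem}\label{pr:3}
If a bounded linear operator from a Banach space onto a separable Banach space has a Lipschitz right inverse then it has a bounded linear right inverse.
\end{theorem}

\section{Interlacing games}

Fix an integer $N\ge1$ and numbers $\eps\ge 0$, $\rho>0$. Let $\Sigma$ be the set of nondecreasing sequences $a=(a_1,\dots,a_N)$ of positive integers. We say that $a,b\in\Sigma$ \emph{interlace} if
\[a_1\le b_1\le a_2\le b_2\le\dots\le a_N\le b_N.\]
The use of this relation as an obstruction to uniform continuity is due to Kalton \cite{Ka07}. A \emph{slow family} on a compactum $L$ is a uniformly bounded family $F=(F_a)_{a\in\Sigma}$ in $\BB(L)$ such that $\|F_a-F_b\|\le\eps$ whenever $a$ and $b$ interlace.

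A \emph{position} is a pair $(W,j)$, where $W\sub L$ is a nonempty open set and $j$ is a positive integer. We write $(W,j)\succeq(W',j')$ if $W\supseteq W'$ and $j\le j'$. Given a position $p$, the game $G(p)$ has $N$ rounds, in which two players alternately choose positions
\[p\succeq (U_1,a_1)\succeq(V_1,b_1)\succeq\dots\succeq(U_N,a_N)\succeq(V_N,b_N).\]
For a slow family $F$ and $u\in\er$ we say that $p$ \emph{forces} $F\le u$ if the second player has a strategy in $G(p)$ which guarantees that $F_a(t)\le u$ for all $t\in V_N$ outside a meagre set. Forcing $F\ge u$ is defined in the same way. In both cases $a$ is the sequence chosen by the \emph{first} player. Whatever is forced by $p$ is also forced by every $p'\preceq p$.

A nonempty open set $W\sub L$ is \emph{settled} for $F$ \emph{at level} $c$ if for some $j$ the position $(W,j)$ forces $F\ge c$ and forces $F\le c+\eps+\rho$.

\begin{lemma}\label{ga:1}
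If $F$ is a slow family on $L$ then every nonempty open subset of $L$ contains a set which is settled for $F$ at some level.
\end{lemma}

\begin{proof}
Let $U$ be the given set and put $p=(U,1)$. The number
\[s=\inf\{u\in\er: p \text{ forces } F\le u\}\]
is finite, because $F$ is uniformly bounded and nonempty open subsets of $L$ are not meagre. Then $p$ forces $F\le s+\rho/2$ and does not force $F\le u$, where $u=s-\rho/2$. Games of finite length are determined, so the first player has a strategy $\sigma$ in $G(p)$ which guarantees that the set
\[E=\{t\in V_N: F_a(t)>u\}\]
is not meagre. Let $p'=(U_1,a_1)$ be the opening move of $\sigma$.

We claim that $p'$ forces $F\ge u-\eps$. Playing second in $G(p')$, denote the moves of the opponent by $(V_1,b_1),\dots,(V_N,b_N)$ and regard them as moves made against $\sigma$ in $G(p)$. For $i<N$ we answer $(V_i,b_i)$ with the position $(U_{i+1},a_{i+1})$ prescribed by $\sigma$. After the move $(V_N,b_N)$ the play of $G(p)$ is complete. The Borel set $E$ is not meagre, so it is comeagre in some nonempty open $W\sub V_N$, and we make the last move $(W,b_N)$. As $a$ and $b$ interlace, $F_b\ge u-\eps$ on $E$. Since $b$ is the sequence chosen by the first player of $G(p')$, the claim follows.

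The position $p'$ also forces $F\le s+\rho/2=u+\rho$. Hence $U_1$ is settled at level $u-\eps$.
\end{proof}

The integers that matter are supplied by the opponent, and this allows us to use several strategies at the same time.

\begin{lemma}\label{ga:2}
Let $Y$ be a compactum. For every $q$ let $\psi_q:Y\to L_q$ be a semi-open map, let $F^q$ be a slow family on $L_q$, and let $W_q\sub L_q$ be settled for $F^q$ at level $c_q$. Suppose that $O_0\sub Y$ is a nonempty open set with $\psi_q[O_0]\sub W_q$ for all $q$. Then for every $j_0$ there are $a\in\Sigma$ with $a_1\ge j_0$ and $y\in O_0$ such that
\[c_q\le F^q_a(\psi_q(y))\le c_q+\eps+\rho\quad\text{for all } q.\]
\end{lemma}

\begin{proof}
For every $q$ we have a position $(W_q,j_q)$ and two strategies of the second player, one for each inequality. We play first against all these $2k$ strategies, on $2k$ separate boards. During the play we shrink a nonempty open set $O\sub Y$, initially equal to $O_0$, so that $\psi_q[O]$ is always contained in the current open set on each of the two boards belonging to $q$.

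At the beginning of round $i$ choose $a_i\ge j_0$ which is not smaller than any integer that has appeared on the boards, including the numbers $j_q$. Then visit the boards one after another. On a board belonging to $q$ play $(\inte\psi_q[O],a_i)$; this is a legal move, as $\psi_q$ is semi-open. If $V$ is the open set in the reply then $V\sub\psi_q[O]$, so the open set $O\cap\psi_q^{-1}[V]$ is nonempty. Replace $O$ by this set and go to the next board.

After $N$ rounds the same sequence $a\in\Sigma$ has been played on every board. Hence there are meagre sets $M_q\sub L_q$ such that $c_q\le F^q_a\le c_q+\eps+\rho$ on $\psi_q[O]\sm M_q$. The sets $\psi_q^{-1}[M_q]$ are meagre in $Y$, and any $y\in O$ outside their union is as required.
\end{proof}

It is in the following lemma that we use the fact that the inner functions are real-valued.

\begin{lemma}\label{ga:3}
Let $\vf_1,\dots,\vf_k:K\to I$ be continuous. There are compacta $L_q\sub I$ and pairwise disjoint continua $Z,Z_1,Z_2,\ldots\sub K$ such that
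\begin{itemize}
\item[(i)] $Z_i\to Z$ in the Hausdorff metric;
\item[(ii)] for every $q$, the restriction of $\vf_q$ to each of these continua is a semi-open map into $L_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the closed sets $X\sub K$ with $\dim X\ge2$ choose one for which the set
\[Q=\{q:\vf_q\text{ is constant on }X\}\]
has the largest number of elements. Let $L_q$ be the singleton $\vf_q[X]$ for $q\in Q$, and let $L_q=I$ otherwise. By the choice of $X$, for $q\notin Q$ all fibres of $\vf_q|X$ have dimension $\le1$.

Take $D_0,D_1\sub X$ as in (D3). By Theorem \ref{pr:1} there is a continuous $\ell:X\to I$ such that $\ell<1/3$ on $D_0$, $\ell>2/3$ on $D_1$, and for every $q\notin Q$ the map $(\vf_q,\ell)$ is not constant on any continuum in $X$. For $s\in[1/3,2/3]$ the set $\ell^{-1}(s)$ separates $D_0$ from $D_1$, so it contains a continuum $Y_s$.

Let $q\notin Q$. A nonempty open set $O\sub Y_s$ contains a continuum. The function $\ell$ is constant on it, so $\vf_q$ is not, and $\vf_q[O]$ contains a nondegenerate interval. Thus $\vf_q:Y_s\to L_q$ is semi-open; for $q\in Q$ this is trivial.

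The continua $Y_s$ are pairwise disjoint and form an uncountable subset of the hyperspace of $X$, which is a separable metric space. Hence one of them is the limit of a sequence of distinct other ones.
\end{proof}

Putting the three lemmas together we get the following.

\begin{theorem}\label{ga:4}
Let $\vf_1,\dots,\vf_k:K\to I$ be continuous, let $\eps\ge0$ and $\delta>0$, and let $A_q:B\to\BB(I)$ be any maps such that
\begin{equation}\label{e:slow}
\|A_qf-A_qf'\|\le\eps\quad\text{whenever } \|f-f'\|\le\delta.
\end{equation}
Then for every $\rho>0$ there are $f,f'\in B$ and $x,x'\in K$ such that
\begin{itemize}
\item[(a)] $d(x,x')<\rho$, $f(x)=-1$ and $f'(x')=1$;
\item[(b)] $\big|(A_qf)(\vf_q(x))-(A_qf')(\vf_q(x'))\big|\le\eps+\rho$ for all $q$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $L_q$, $Z$ and $Z_i$ from Lemma \ref{ga:3}, and let $N\ge2/\delta$. Define
\[h_j(x)=\min\big(1,\,j\dist(x,Z)\big),\qquad f_a=-1+\frac2N\sum_{i=1}^N h_{a_i}\quad(a\in\Sigma).\]
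Then $0\le h_1\le h_2\le\dots\le1$ and $f_a\in B$. If $a$ and $b$ interlace then $h_{b_i}\le h_{a_{i+1}}$ for $i<N$, so
\[0\le f_b-f_a=\frac2N\sum_{i=1}^N(h_{b_i}-h_{a_i})\le\frac2N(h_{b_N}-h_{a_1})\le\delta.\]
As $B$ is bounded and convex, \eqref{e:slow} implies that the maps $A_q$ are bounded. Therefore $F^q_a=(A_qf_a)|L_q$ defines a slow family $F^q$ on $L_q$.

By Lemma \ref{ga:1} the union of the sets settled for $F^q$ is open and dense in $L_q$, so its preimage under $\vf_q|Z$ is open and dense in $Z$. Hence there are $z\in Z$ and sets $W_q\ni\vf_q(z)$ such that $W_q$ is settled for $F^q$ at some level $c_q$. Write $X_0=Z\cup\bigcup_iZ_i$. Since $\vf_q[X_0]\sub L_q$, the set
\[O=\{x\in X_0: d(x,z)<\rho/2\text{ and }\vf_q(x)\in W_q\text{ for all }q\}\]
is an open neighbourhood of $z$ in $X_0$. In particular it meets some $Z_i$.

Choose $j_0$ such that $h_{j_0}=1$ on $Z_i$. We apply Lemma \ref{ga:2} twice, to the set $O\cap Z$ in $Z$ and to the set $O\cap Z_i$ in $Z_i$. This gives $a,a'\in\Sigma$ with $a'_1\ge j_0$ and points $x\in O\cap Z$, $x'\in O\cap Z_i$ such that for every $q$ both $F^q_a(\vf_q(x))$ and $F^q_{a'}(\vf_q(x'))$ lie in $[c_q,c_q+\eps+\rho]$. We have $f_a=-1$ on $Z$ and $f_{a'}=1$ on $Z_i$, so (a) and (b) hold for $f=f_a$ and $f'=f_{a'}$.
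\end{proof}

\section{Linear right inverses}

We turn to outer functions of $m$ variables. Given continuous maps $\vf_q:K\to I^m$ and weights $w_q\in C(K)$, consider the operator
\begin{equation}\label{e:S}
S:C(I^m)^k\to C(K),\qquad S(g_1,\dots,g_k)=\sum_q w_q\cdot(g_q\circ\vf_q).
\end{equation}
The argument below is modelled on the proof that linear homeomorphisms for the pointwise topology preserve dimension; see Pestov \cite{Pe82}. The functionals that we meet need not have finite supports, and we use instead the finite sets of large atoms of the measures $T^*\delta_t$, as in Plebanek \cite{Pl15}.

\begin{theorem}\label{li:1}
If $S$ has a bounded linear right inverse then $K$ is a countable union of closed sets on each of which one of the maps $\vf_q$ is finite-to-one. In particular, $n\le m$.
\end{theorem}

\begin{proof}
Let $(T_1,\dots,T_k)$ be the right inverse. For $t\in I^m$ let $\nu_{q,t}=T_q^*\delta_t$ be the signed measure on $K$ representing the functional $f\mapsto (T_qf)(t)$, and put
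\[\beta_q(x)=\nu_{q,\vf_q(x)}(\{x\}).\]
For every $x\in K$ we have $\sum_q w_q(x)\nu_{q,\vf_q(x)}=\delta_x$. Evaluating both sides on $\{x\}$ we see that $\beta_q(x)\neq0$ for some $q$.

Let $u_{x,j}(y)=\max(0,1-j\,d(x,y))$. For fixed $j$ the map $x\mapsto u_{x,j}$ is norm continuous, so the function
\[\beta_{q,j}(x)=(T_qu_{x,j})(\vf_q(x))=\int_K u_{x,j}\;{\rm d}\nu_{q,\vf_q(x)}\]
is continuous on $K$. By dominated convergence $\beta_{q,j}\to\beta_q$ pointwise. Consequently, the closed sets
\[E_{q,r}=\{x\in K:|\beta_{q,j}(x)|\ge1/r\text{ for all }j\ge r\},\qquad r=1,2,\dots,\]
cover $K$. Every point of $E_{q,r}\cap\vf_q^{-1}(t)$ is an atom of $|\nu_{q,t}|$ of mass at least $1/r$, so there are at most $r\|T_q\|$ such points. This proves the first assertion, and the second follows from (D2) and (D1).
\end{proof}

\section{Maps into the plane}

In this section $k\ge n+1$. We first construct inner maps such that every point of $K$ is alone in its fibre for at least $k-n$ of them. For $k=n+1$ maps with this property were found by Sternfeld \cite{St93}; we give a direct proof for all $k$. Call a continuous map $\psi:K\to\er^2$ \emph{polygonal} if its range is contained in a finite union of segments.

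\begin{lemma}\label{pl:1}
Let $\psi$ be polygonal and let $\eta>0$. For all sufficiently small $\delta>0$ and every finite family $\FF$ of pairwise disjoint nonempty closed subsets of $K$ of diameter $<\delta$, there is a polygonal map $\psi'$ such that $\|\psi'-\psi\|\le\eta$ and
\[\psi'(x)\neq\psi'(x')\quad\text{whenever } x\in\bigcup\FF \text{ and } d(x,x')\ge\delta.\]
\end{lemma}

\begin{proof}
Let $\Gamma\supseteq\psi[K]$ be a finite union of segments. For $y\in\Gamma$ let $\Gamma_y$ be the intersection of $\Gamma$ with an open disc centred at $y$, of radius less than $\eta/2$ and so small that $\Gamma_y$ is star-shaped with respect to $y$. Let $\delta$ be so small that $\psi$ maps every set of diameter $<\delta$ into some $\Gamma_y$.

Enlarge the sets $D\in\FF$ to pairwise disjoint open sets $O_D$ of diameter $<\delta$, and pick $y_D\in\Gamma$ with $\psi[O_D]\sub\Gamma_{y_D}$. Choose points $z_D$ with $|z_D-y_D|<\eta/2$ so that
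\[z_D\notin\Gamma\cup\bigcup_{D'\neq D}[y_{D'},z_{D'}].\]
This can be done one point at a time, since at each step only finitely many lines have to be avoided. Let $u_D:K\to[0,2]$ be a continuous function equal to $2$ on $D$ and with support in $O_D$. Put $\psi'=\psi$ outside the sets $O_D$, and on $O_D$ let
\[\psi'=\begin{cases}(1-u_D)\psi+u_D\,y_D&\text{where } u_D\le1,\\
(2-u_D)y_D+(u_D-1)z_D&\text{where } u_D\ge1.\end{cases}\]
Then $\psi'$ is continuous, $\|\psi'-\psi\|\le\eta$, and $\psi'[O_D]\sub\Gamma\cup[y_D,z_D]$. Thus $\psi'$ is polygonal, is equal to $z_D$ on $D$, and does not take the value $z_D$ outside $O_D$.
\end{proof}

\begin{lemma}\label{pl:2}
There are continuous maps $\vf_1,\dots,\vf_k:K\to I^2$ such that for every $x\in K$ the equality $\vf_q^{-1}(\vf_q(x))=\{x\}$ holds for all but at most $n$ indices $q$.
\end{lemma}

\begin{proof}
Start with constant maps $\psi_{q,0}$ and $\eta_1=1$. Suppose that polygonal maps $\psi_{q,j-1}$ and $\eta_j>0$ are given. Take $\delta_j<1/j$ which is small enough for Lemma \ref{pl:1} for all these maps, and take families $\FF_{q,j}$ from Theorem \ref{pr:2} for $\delta=\delta_j$. We obtain polygonal maps $\psi_{q,j}$ with $\|\psi_{q,j}-\psi_{q,j-1}\|\le\eta_j$. By compactness there is $\gamma_j>0$ such that $|\psi_{q,j}(x)-\psi_{q,j}(x')|\ge\gamma_j$ whenever
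\begin{equation}\label{e:far}
x\in\bigcup\FF_{q,j}\quad\text{and}\quad d(x,x')\ge\delta_j.
\end{equation}
Put $\eta_{j+1}=\min(\eta_j/2,\gamma_j/5)$.

The maps $\psi_{q,j}$ converge uniformly to a map $\vf_q$, and $\|\vf_q-\psi_{q,j}\|\le2\eta_{j+1}<\gamma_j/2$. Hence \eqref{e:far} implies $\vf_q(x)\neq\vf_q(x')$. So if $x$ is not alone in its fibre under $\vf_q$ then $x\notin\bigcup\FF_{q,j}$ for all large $j$, and this can happen for at most $n$ indices $q$. After rescaling, the ranges of the maps $\vf_q$ lie in $I^2$.
\end{proof}

Fix such maps $\vf_q$. For $\lambda>0$, $h\in C(K)$ and $t\in I^2$ define
\[(P^\lambda_qh)(t)=\min_{x\in K}\big(h(x)+\lambda|t-\vf_q(x)|\big),\qquad
R^\lambda h=h-\frac1k\sum_q(P^\lambda_qh)\circ\vf_q.\]
The function $P^\lambda_qh$ is $\lambda$-Lipschitz on $I^2$ and increases with $\lambda$. Moreover,
\begin{equation}\label{e:P}
P^\lambda_qh\ge\min h,\quad (P^\lambda_qh)\circ\vf_q\le h,\quad \|P^\lambda_qh-P^\lambda_qh'\|\le\|h-h'\|.
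\end{equation}

\begin{lemma}\label{pl:3}
Let $\KK\sub C(K)$ be a nonempty compact set and let $\eps>0$. Then for all sufficiently large $\lambda$ we have
\[R^\lambda h\le\frac nk\,c+5\eps\quad\text{whenever } 0\le h\le c\text{ and }\dist(h,\KK)\le\eps.\]
\end{lemma}

\begin{proof}
As $\lambda\to\infty$, the number $(P^\lambda_qh)(\vf_q(x))$ tends to the minimum of $h$ on the fibre of $\vf_q$ through $x$. This minimum is $h(x)$ for all but at most $n$ indices $q$. Hence the continuous functions
\[\KK\times K\ni(h',x)\mapsto (R^\lambda h')(x)-\frac nk(\max h'-\min h')\]
decrease pointwise to a nonpositive limit. By compactness they are everywhere less than $\eps$ for large $\lambda$. If now $0\le h\le c$, $h'\in\KK$ and $\|h-h'\|\le\eps$, then by \eqref{e:P}
\[R^\lambda h\le R^\lambda h'+2\eps\le\frac nk(c+2\eps)+3\eps\le\frac nk\,c+5\eps.\qedhere\]
\end{proof}

The parameter $\lambda$ has to depend on the function to be represented. We shall not select a single value, but combine all the values by means of maxima and minima, which do not increase Lipschitz constants. A device of this kind goes back to the work of Lindenstrauss \cite{Li64} on Lipschitz retractions onto $C(K)$.

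\begin{theorem}\label{pl:4}
Let $\vf_1,\dots,\vf_k$ be as in Lemma \ref{pl:2} and let
\[0<\alpha<\frac{\log(k/n)}{\log(2k/n)}.\]
Then there are $\alpha$-H\"older maps $A_q:B\to C(I^2)$ such that $f=\sum_q(A_qf)\circ\vf_q$ for every $f\in B$.
\end{theorem}

\begin{proof}
It is enough to define $A_q$ on the set $B^+=\{f\in C(K):0\le f\le1\}$, as then the maps $f\mapsto2A_q((f+1)/2)-1/k$ will do on $B$. By the assumption on $\alpha$ there is $\theta\in(n/k,1)$ with $2^\alpha\theta^{1-\alpha}<1$. Below $i,j\ge0$ are integers, and
\[\eps_i=\frac{\theta^i}{5}\Big(\theta-\frac nk\Big).\]

We begin by choosing parameters which do not depend on $f$. Let $\CC_j$ be the set of all $j$-Lipschitz functions $K\to I$. These sets are compact and increasing, and their union is dense in $B^+$. Put $\KK_{0,j}=\CC_j$. Suppose that for some $i$ the compact sets $\KK_{i,j}$ have been defined. Choose $\lambda_{i,0}\le\lambda_{i,1}\le\dots$ so that $\lambda_{i,j}$ satisfies the conclusion of Lemma \ref{pl:3} for $\KK_{i,j}$ and $\eps_i$. Let $\GG_{i,j}$ be the compact set of all $\lambda_{i,j}$-Lipschitz functions $I^2\to I$, and let
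\[\KK_{i+1,j}=\Big\{h-\frac1k\sum_qg_q\circ\vf_q:\ h\in\KK_{i,j},\ g_1,\dots,g_k\in\GG_{i,j}\Big\},\]
which is again compact.

Let $\chi_i$ be the continuous function on $[0,\infty)$ which is $0$ on $[0,\eps_{i+1}]$, is $\theta^i$ on $[\eps_i,\infty)$, and is affine in between. Its Lipschitz constant $\Lambda=\theta^i/(\eps_i-\eps_{i+1})\ge1$ does not depend on $i$. For $f\in B^+$ put
\[r_{i,0}(f)=\theta^i,\qquad r_{i,j}(f)=\chi_i\big(\dist(f,\CC_{j-1})\big)\quad(j\ge1),\]
and let $J_i$ be the least $j$ such that $\dist(f,\CC_j)\le\eps_i$. Then $J_0\le J_1\le\dots$ and
\begin{equation}\label{e:r}
r_{i,J_i}(f)=\theta^i,\qquad r_{i,j}(f)=0\quad\text{for } j>J_{i+1}.
\end{equation}
Starting from $f_0=f$, define
\[g_{q,i}=\sup_{j\ge0}\ \min\big(P_q^{\lambda_{i,j}}f_i,\ r_{i,j}(f)\big),\qquad
f_{i+1}=f_i-\frac1k\sum_qg_{q,i}\circ\vf_q.\]

We check by induction that $f_i$ is continuous and $0\le f_i\le\theta^i$. Assume this for $f_0,\dots,f_i$. For $l\le i$ the terms of the supremum defining $g_{q,l}$ lie between $0$ and $\theta^l$, and by \eqref{e:r} they vanish for $j>J_{l+1}$. Hence
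\begin{equation}\label{e:g}
0\le g_{q,l}\le\theta^l,\qquad g_{q,l}\in\GG_{l,J_{l+1}}.
\end{equation}
In particular $f_{i+1}$ is continuous, and it is nonnegative since $g_{q,i}\circ\vf_q\le f_i$ by \eqref{e:P}. Write $J=J_i$ and $\lambda=\lambda_{i,J}$. We have $\dist(f,\CC_J)\le\eps_i$, and $g_{q,l}\in\GG_{l,J}$ for $l<i$ by \eqref{e:g}. It follows that $\dist(f_i,\KK_{i,J})\le\eps_i$. Furthermore,
\[(P^\lambda_qf_i)\circ\vf_q\le f_i\le\theta^i=r_{i,J}(f),\]
so the term with $j=J$ shows that $g_{q,i}\circ\vf_q\ge(P^\lambda_qf_i)\circ\vf_q$. By the choice of $\lambda$,
\[f_{i+1}\le R^\lambda f_i\le\frac nk\,\theta^i+5\eps_i=\theta^{i+1},\]
which completes the induction.

By \eqref{e:g} the series $A_qf=\frac1k\sum_{i}g_{q,i}$ converges in $C(I^2)$. Since $f_i\to0$, we have $f=\sum_q(A_qf)\circ\vf_q$.

Finally, let $f'\in B^+$ give rise to $f_i'$ and $g'_{q,i}$, and let $\delta=\|f-f'\|$. We have $|r_{i,j}(f)-r_{i,j}(f')|\le\Lambda\delta$ for all $i,j$, so by \eqref{e:P}
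\[\|g_{q,i}-g'_{q,i}\|\le\max\big(\|f_i-f'_i\|,\ \Lambda\delta\big).\]
By induction, both $\|f_i-f_i'\|$ and $\|g_{q,i}-g'_{q,i}\|$ are at most $2^i\Lambda\delta$. Together with \eqref{e:g} this gives
\[\|A_qf-A_qf'\|\le\sum_i\min(2^i\Lambda\delta,\theta^i)\le(\Lambda\delta)^\alpha\sum_i\big(2^\alpha\theta^{1-\alpha}\big)^i,\]
and the last series converges.
\end{proof}

\section{Results}

We can now answer Problem \ref{in:1}. As before, $K$ is any compactum of finite dimension $n\ge2$, for instance the cube $I^n$.

\begin{theorem}\label{re:1}
Let $k\ge1$, and let $\vf_1,\dots,\vf_k:K\to I$ and $H:K\times\er^k\to\er$ be continuous. Let $B'$ be a ball in $C(K)$. Then there are no uniformly continuous maps $A_1,\dots,A_k:B'\to\BB(I)$ such that
\[f(x)=H\big(x,(A_1f)(\vf_1(x)),\dots,(A_kf)(\vf_k(x))\big)\]
for all $f\in B'$ and $x\in K$.
\end{theorem}

\begin{proof}
Suppose that such maps exist, and write $B'=f_0+rB$. Being uniformly continuous on a ball, the maps $A_q$ are bounded in norm by some $M$. The function $H_0(x,u)=H(x,u)-f_0(x)$ is uniformly continuous on $K\times[-M,M]^k$, so there is $\eps>0$ such that on this set
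\[|H_0(x,u)-H_0(x',u')|<2r\quad\text{if } d(x,x')<\eps\text{ and }\max_q|u_q-u'_q|\le2\eps.\]
The maps $B\ni f\mapsto A_q(f_0+rf)$ satisfy \eqref{e:slow} for some $\delta>0$. Take $f,f',x,x'$ given for these maps by Theorem \ref{ga:4} with $\rho=\eps$, and put
\[u_q=\big(A_q(f_0+rf)\big)(\vf_q(x)),\qquad u_q'=\big(A_q(f_0+rf')\big)(\vf_q(x')).\]
Then $d(x,x')<\eps$ and $|u_q-u'_q|\le2\eps$ for all $q$. However, $H_0(x,u)=rf(x)=-r$ and $H_0(x',u')=rf'(x')=r$, a contradiction.
\end{proof}

Taking $H(x,u)=u_1+\dots+u_k$ we get a negative answer to the first two questions of Problem \ref{in:1}. For sums the failure can be measured, and it persists when only a rough approximation of $f$ is required.

\begin{corollary}\label{re:2}
Let $\vf_1,\dots,\vf_k:K\to I$ be continuous, let $0\le\eta<1$, and let $A_q:B\to\BB(I)$ be any maps such that
\[\Big\|f-\sum_q(A_qf)\circ\vf_q\Big\|\le\eta\quad\text{for all } f\in B.\]
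Then for every $\delta>0$
\[\max_q\ \sup\big\{\|A_qf-A_qf'\|: f,f'\in B,\ \|f-f'\|\le\delta\big\}\ge\frac{2(1-\eta)}k.\]
\end{corollary}

\begin{proof}
Denote the left-hand side by $\eps$; we may assume that it is finite. For every $\rho>0$, parts (a) and (b) of Theorem \ref{ga:4} give $2\le2\eta+k(\eps+\rho)$.
\end{proof}

For comparison, the constant functions $-1$ and $1$ are represented by outer functions at distance $2/k$. Thus, for exact representations, arbitrarily small perturbations of $f$ can move the outer functions about as much as is needed to cross the whole unit ball.

\begin{corollary}\label{re:3}
Let $m<n$ and let $S$ be an operator of the form \eqref{e:S}. Suppose that $A$ is a map from a ball $B'\sub C(K)$ into $C(I^m)^k$ such that $S(Af)=f$ for all $f\in B'$. Then $A$ is not Lipschitz, and it is not G\^ateaux differentiable at any interior point of $B'$.
\end{corollary}

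\begin{proof}
By Theorem \ref{li:1}, $S$ has no bounded linear right inverse. A G\^ateaux derivative of $A$ would be such an inverse. Write $B'=f_0+rB$. If $A$ were Lipschitz with constant $\Lambda$ then the formula
\[\widetilde Af=\frac{\|f\|}{r}\Big(A\big(f_0+rf/\|f\|\big)-Af_0\Big),\qquad\widetilde A0=0,\]
would define a $3\Lambda$-Lipschitz right inverse of $S$ on the whole separable space $C(K)$. This is excluded by Theorem \ref{pr:3}.
\end{proof}

\begin{corollary}\label{re:4}
Let $1\le m<n$ and $0<\alpha\le1$. The following are equivalent:
\begin{itemize}
\item[(i)] for some $k$ there are continuous maps $\vf_q:K\to I^m$ and $\alpha$-H\"older maps $A_q:B\to C(I^m)$ such that $f=\sum_q(A_qf)\circ\vf_q$ for all $f\in B$;
\item[(ii)] $m\ge2$ and $\alpha<1$.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds then $m\ge2$ by Theorem \ref{re:1} and $\alpha<1$ by Corollary \ref{re:3}. Conversely, the bound in Theorem \ref{pl:4} tends to $1$ as $k\to\infty$. This gives (i) for $m=2$ and every $\alpha<1$, and for larger $m$ one adds dummy variables.
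\end{proof}

In Theorem \ref{re:1} uniform continuity cannot be weakened to continuity, by the theorems of Ostrand and of Bartle and Graves, and the example $K=I$ shows that the assumption $n\ge2$ is needed. We do not know if the range of exponents in Theorem \ref{pl:4} is the best possible for a given number of terms.

\begin{thebibliography}{99}

\bibitem{BG52} R.G.\ Bartle and L.M.\ Graves, \emph{Mappings between function spaces}, Trans.\ Amer.\ Math.\ Soc.\ 72 (1952), 400--413.

\bibitem{Br07} V.\ Brattka, \emph{From Hilbert's 13th problem to the theory of neural networks: constructive aspects of Kolmogorov's superposition theorem}, in: Kolmogorov's Heritage in Mathematics, Springer, Berlin, 2007, 253--280.

\bibitem{BG09} J.\ Braun and M.\ Griebel, \emph{On a constructive proof of Kolmogorov's superposition theorem}, Constr.\ Approx.\ 30 (2009), 653--675.

\bibitem{Dz26} S.V.\ Dzhenzher, \emph{Kolmogorov--Arnold against bounded translations}, preprint, arXiv:2608.30710.

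\bibitem{DF25} S.V.\ Dzhenzher and M.H.\ Freedman, \emph{Kolmogorov--Arnold stability}, preprint, arXiv:2504.05255.

\bibitem{En78} R.\ Engelking, \emph{Dimension Theory}, North-Holland, Amsterdam, 1978.

\bibitem{GK03} G.\ Godefroy and N.J.\ Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math.\ 159 (2003), 121--141.

\bibitem{Kh75} J.-P.\ Kahane, \emph{Sur le th\'eor\`eme de superposition de Kolmogorov}, J.\ Approx.\ Theory 13 (1975), 229--234.

\bibitem{Ka07} N.J.\ Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q.\ J.\ Math.\ 58 (2007), 393--414.

\bibitem{Ko57} A.N.\ Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl.\ Akad.\ Nauk SSSR 114 (1957), 953--956.

\bibitem{Le11} M.\ Levin, \emph{A property of $C_p[0,1]$}, Trans.\ Amer.\ Math.\ Soc.\ 363 (2011), 2295--2304.

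\bibitem{Li64} J.\ Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math.\ J.\ 11 (1964), 263--287.

\bibitem{Mi66} A.A.\ Miljutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum}, Teor.\ Funkci\u{\i} Funkcional.\ Anal.\ i Prilo\v{z}en.\ 2 (1966), 150--156.

\bibitem{Os65} P.A.\ Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull.\ Amer.\ Math.\ Soc.\ 71 (1965), 619--622.

\bibitem{Pa96} B.A.\ Pasynkov, \emph{On the geometry of continuous mappings of finite-dimensional metrizable compacta}, Proc.\ Steklov Inst.\ Math.\ 212 (1996), 138--162.

\bibitem{Pe82} V.G.\ Pestov, \emph{The coincidence of the dimensions dim of $l$-equivalent topological spaces}, Soviet Math.\ Dokl.\ 26 (1982), 380--383.

\bibitem{Pl15} G.\ Plebanek, \emph{On isomorphisms of Banach spaces of continuous functions}, Israel J.\ Math.\ 209 (2015), 1--13.

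\bibitem{St85} Y.\ Sternfeld, \emph{Dimension, superposition of functions and separation of points, in compact metric spaces}, Israel J.\ Math.\ 50 (1985), 13--53.

\bibitem{St93} Y.\ Sternfeld, \emph{Mappings in dendrites and dimension}, Houston J.\ Math.\ 19 (1993), 483--497.

\bibitem{TV02} H.M.\ Tuncali and V.\ Valov, \emph{On dimensionally restricted maps}, Fund.\ Math.\ 175 (2002), 35--52.

\bibitem{VH67} A.G.\ Vitushkin and G.M.\ Henkin, \emph{Linear superpositions of functions}, Russian Math.\ Surveys 22 (1967), no.\ 1, 77--125.

\end{thebibliography}

\end{document}
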